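\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newcommand{\on}{\operatorname}
\newcommand{\cE}{{\cal E}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cY}{{\cal Y}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\Zf}{\ZZ/4\ZZ}
\newcommand{\Qlb}{\bar{\mathbb Q}_\ell}
\newcommand{\Sp}{\on{Sp}}
\newcommand{\GL}{\on{GL}}
\newcommand{\Four}{\on{Four}}
\newcommand{\mult}{\on{mult}}
\newcommand{\pr}{\on{pr}}
\newcommand{\D}{\on{D}}

\newtheorem{Lm}{Lemma}
\newtheorem{Th}{Theorem}
\newtheorem{Pp}{Proposition}
\newtheorem{Cor}{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}
\theoremstyle{definition}
\newtheorem{Def}{Definition}

\newenvironment{Prf}{\par\noindent{\it Proof.} }{\hfill$\square$\par\medskip}
\newcommand{\Step}[1]{\par\smallskip\noindent{\bf Step #1.}}
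\newcommand{\Sec}[1]{\par\bigskip\centerline{\scshape #1}\nopagebreak\medskip}
\newcommand{\Sub}[1]{\par\medskip\noindent #1\ }

\begin{document}
\title{Canonical intertwining operators in characteristic two:\\ a proof by rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The geometric Weil representation of Genestier and Lysenko in characteristic two is built from one irreducible perverse sheaf, the sheaf of canonical intertwining operators. We give a short proof of their theorem on the existence and properties of this sheaf. It rests on two facts. Two intertwining kernels of the same type differ by a rank one local system, and the Greenberg realization of the lagrangian Grassmannian over Witt vectors of length two is simply connected. The Maslov index, the theta-sheaf and the classification of quadratic forms are not needed.
\end{abstract}

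\Sec{1. Introduction}

\Sub{1.1} Over a finite field of odd characteristic, the Weil representation \cite{W} was geometrized by Deligne and by Gurevich and Hadani \cite{GH1}. A version on a gerbe over the lagrangian Grassmannian is due to Lafforgue and Lysenko \cite{LL}. In characteristic two one works with a symplectic module $\tilde V$ over the ring $R$ of Witt vectors of length two. The classical theory is in \cite{GH2}, and Genestier and Lysenko gave the geometric one in \cite{GL}, where the earlier history can also be found.

Let $X$ be the variety of lagrangians in $\tilde V$, and $H$ the Heisenberg group. Theorem~1 of \cite{GL} provides a perverse sheaf $F$ on $\hat X\times\hat X\times H$, where $\hat X$ is a certain $\Zf$-gerbe over $X$. This sheaf is idempotent under convolution and equivariant under a metaplectic group stack $\hat G$. The Weil category is defined in terms of $F$.

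The proof in \cite{GL}, the only one we know of, occupies most of Sections~4--7 of that paper. It determines orbits and stabilizers of $\GL_n$ on $R$-valued quadratic forms, develops the Maslov index over $R$, constructs a theta-sheaf, and follows several $\Zf$-torsors through permutations of lagrangians.

We prove the same theorem, for the same gerbe, without these steps. We also reprove the two facts that its statement presupposes, namely the existence of $\hat X$ and the structure of $\hat G$. There are three points.
\begin{itemize}
\item Geometric Gauss sums have order dividing four because $-1$ is a sum of two squares in $R$.
\item Two families of intertwining kernels of the same type differ by a rank one local system on the parameter space.
\item Teichm\"uller representatives give enough rational curves on $X$ to show that it is simply connected.
\end{itemize}
By the last two points, a kernel over a power of $\hat X$ is determined by its type and by the action of the inertia group. The diagonal, convolution and equivariance properties of $F$ all follow from this statement, with no calculation.

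Several ingredients are borrowed. The elementary kernels and the calculation in Lemma~\ref{Lm_conv} come from \cite[Sections~2--3]{LL} and \cite[7.1.3]{GL}. Both papers also shorten convolutions by inserting an auxiliary lagrangian. Sums of squares are used as in Zarhin's trick; Polishchuk \cite[Section~1]{P} applies the same device to finite Heisenberg group schemes. That rational curves kill the fundamental group is familiar from the work of Campana and of Koll\'ar, Miyaoka and Mori. The triviality of $\ZZ/2\ZZ$-torsors on $X$ is shown in \cite[6.4]{GL} by a computation of coherent cohomology. We use no result of these papers. The finer results of \cite{GL} on Gauss sums and the Maslov index are of independent interest and are not reproved here.

\Sub{1.2 {\scshape Notation}} The ground field $k$ is algebraically closed of characteristic two, and $R=W_2(k)$. The Teichm\"uller representative of $t$ is $[t]$, and a bar denotes reduction from $R$ to $k$. Schemes and free modules over $R$ are regarded as $k$-schemes through their Greenberg realizations \cite{Gr}.

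A {\it base} is a smooth connected Deligne--Mumford stack of finite type over $k$. A base is irreducible, so any two of its nonempty open substacks meet. We write $\D(S)$ for the bounded constructible derived category of $\Qlb$-sheaves on $S$, where $\ell\ne2$. Tate twists, and inverse images under projections, are omitted from the notation.

Fix an injective character $\psi:\Zf\to\Qlb^*$. It identifies $\Zf$-torsors with rank one local systems whose fourth power is trivialized. The Lang torsor on $R$ gives in this way a character sheaf $\cL_\psi$. For a morphism $f$ to $R$ we write $\psi(f)=f^*\cL_\psi$, and $\int$ denotes direct image with compact supports.

The inverse image of $\cL_\psi$ under $\A^1\to R$, $t\mapsto 2[t]=(0,t^2)$, is the nontrivial Artin--Schreier sheaf. So, for a perfect pairing $\phi$ of free $R$-modules, $\psi(2\phi(x,y))$ is the kernel of the usual Fourier transform between their reductions.

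\Sub{1.3 {\scshape Generalities on sheaves}} Besides the six operations we use the following standard facts (\cite[Section~4]{BBD}, \cite[1.2--1.3]{La}, and \cite{LO} for stacks).
\begin{itemize}
\item[(a)] An irreducible perverse sheaf has only scalar endomorphisms. Its restriction to an open substack is either zero or irreducible, and in the second case it is the intermediate extension of this restriction. Intermediate extension preserves irreducibility.
\item[(b)] If $f$ is smooth and surjective with connected geometric fibres of dimension $m$, then $f^*[m]$ preserves irreducible perverse sheaves.
\item[(c)] For a vector bundle of rank $m$, the Fourier transform $\Four$, normalized by the shift $[m]$, preserves irreducible perverse sheaves. It sends $\Qlb[m]$ to the constant sheaf on the zero section.
\item[(d)] Restriction from a base to a nonempty open substack is fully faithful on local systems and on $\Zf$-torsors.
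\end{itemize}

\Sub{1.4} Section~2 gives the idea in the classical setting. Precise statements and the plan of the proof are in Section~3.

\Sec{2. The classical picture}

\noindent
Over a finite field, each lagrangian $L$ gives a model $\cH_L$ of the Heisenberg representation. If $L$ and $M$ are transverse, averaging over $L$ is an isomorphism $\cH_M\to\cH_L$. By Schur's lemma, two composites of such isomorphisms with the same source and target are proportional. So every identity one wants between intertwining operators holds up to a scalar, and the work lies in computing this scalar as a function of the lagrangians.

In the geometric setting the function becomes a rank one local system. If it is defined only where the lagrangians are in general position, it still has to be computed. But if it is defined on a whole power of $X$, and $X$ is simply connected, then it is trivial. We therefore work with all positions of the lagrangians from the start.

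\Sec{3. Main results}

\Sub{3.1 {\scshape The Heisenberg group}} Let $\tilde V$ be a free $R$-module of rank $2n$ with a symplectic form $\tilde\omega$, and let $V$ be its reduction. Choose a bilinear form $\tilde\beta$ with $\tilde\beta(v,w)-\tilde\beta(w,v)=\tilde\omega(v,w)$. The Heisenberg group is $H=V\times R$ with the law
$$
(\bar v,z)(\bar w,z')=(\bar v+\bar w,\;z+z'+2\tilde\beta(v,w)).
$$
Its center is $Z=R$, and $\dim H=2n+2$. The map $\tau:\tilde V\to H$, $\tau(v)=(\bar v,\tilde\beta(v,v))$, satisfies
\begin{equation}
\label{eq_tau}
\tau(v)\tau(w)=\tau(v+w)\cdot(0,\tilde\omega(v,w))=\tau(w)\tau(v)\cdot(0,2\tilde\omega(v,w)).
\end{equation}
The smooth connected $k$-group $G=\Sp(\tilde V)$ acts on $H$ by
$$
g(\bar v,z)=(\overline{gv},\;z+\tilde\beta(gv,gv)-\tilde\beta(v,v)).
$$
These automorphisms fix $Z$, and $g\tau(v)=\tau(gv)$.

Let $X=\cL(\tilde V)$ be the Greenberg realization of the scheme of lagrangian direct summands of $\tilde V$. It is a smooth irreducible variety of dimension $d=n(n+1)$. Lagrangians $L,M$ are {\it transverse} if $L\oplus M=\tilde V$. Those transverse to a given $N\in X(k)$ form a nonempty open subset $U(N)$. Hence finitely many points of $X(k)$ always have a common transversal.

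By (\ref{eq_tau}), the restriction of $\tau$ to a lagrangian $L$ descends to a homomorphism $\tau_L:\bar L\to H$. Put $H_L=\tau_L(\bar L)Z\cong\bar L\times Z$, and let $\chi_L$ be the inverse image of $\cL_\psi$ under $H_L\to Z$. Let $e_L$ be the extension by zero of $\chi_L[n+2]$ to $H$.

A {\it lagrangian over} $S$ is a morphism $S\to X$. Then $\bar L$ is a vector bundle over $S$, and $e_L\in\D(S\times H)$. The formulas here and below are valid over $S$, because the kernel of $W_2(\cO_S)\to\cO_S$ has square zero and is killed by $2$. For $K,K'\in\D(S\times H)$ set
$$
K\star K'=\mult_!(\pr_{12}^*K\otimes\pr_{13}^*K')[n+2],\qquad K\ast K'=K\star K'[-2d],
$$
where $\mult$ is the product in $H$. The second normalization is that of \cite{GL}. Convolution is associative. It commutes with base change and with tensoring by objects of $\D(S)$.

\Sub{3.2 {\scshape The gerbe}} Let $L,N,M$ be pairwise transverse lagrangians over a base $S$. There is a unique isomorphism $r:N\to L$ with $M=\{r(x)-x\mid x\in N\}$. The form $\phi(x,y)=\tilde\omega(r(x),y)$ on $N$ is perfect, and it is symmetric because $M$ is isotropic. So $q(\bar x)=\phi(x,x)$ is a well defined map $\bar N\to R$. The {\it Gauss sum} of the triple is
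$$
C(L,N,M)=\int_{x\in\bar N}\psi(q(x))[n]\;\in\D(S).
$$
By Lemma~\ref{Lm_Gauss} below, it is a rank one local system with trivial fourth power.

Choose finitely many pairwise transverse $N_i\in X(k)$ such that the sets $U_i=U(N_i)$ cover $X$. Such a family exists by noetherian induction: if a point is not yet covered, add a lagrangian transverse to it and to those already chosen. For $i\ne j$, let $C_{ij}$ be the local system $L\mapsto C(L,N_i,N_j)$ on $U_{ij}=U_i\cap U_j$.

\begin{Def}
A {\it Maslov gerbe} is a $\Zf$-gerbe $\hat X\to X$ that admits trivializations $\hat U_i\cong U_i\times B(\Zf)$ with the following property. If $W_i$ is the rank one local system on $\hat U_i$ attached to the tautological torsor, then
\begin{equation}
\label{eq_W}
W_j\cong W_i\otimes C_{ij}\quad\mbox{over }U_{ij},\quad i\ne j.
\end{equation}
\end{Def}

The gerbe $\hat\cL(\tilde V)$ of \cite[6.1]{GL} is a Maslov gerbe by its definition: it is glued from trivial gerbes on the $U_i$ by the torsors attached to the $C_{ij}$, multiplied by constant torsors. Our arguments apply to every Maslov gerbe, so the 2-morphisms chosen in that gluing play no role. We write $\hat L$ for a point of $\hat X$ above $L$.

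The {\it metaplectic group} $\hat G$ is the stack of pairs $(g,\sigma)$, where $g\in G$ and $\sigma$ is an isomorphism of $\Zf$-gerbes between $\hat X$ and $g^*\hat X$. It is a group stack acting on $\hat X$, and it acts on $H$ through $G$.

\begin{Pp}
\label{Pp_gerbe}
1) A Maslov gerbe exists for every family $(N_i)$ as above.\\
2) For every Maslov gerbe, $\hat G\to G$ is a $\Zf$-gerbe. Thus $\hat G$ is a base, and it is an extension of $G$ by $B(\Zf)$.
\end{Pp}

\Sub{3.3} For a complex $F$ on $\hat X\times\hat X\times H$ and morphisms $\hat L,\hat M:S\to\hat X$, denote by $F_{\hat L,\hat M}$ its inverse image on $S\times H$. The following is Theorem~1 of \cite{GL}.

\begin{Th}
\label{Th_main}
Let $\hat X$ be a Maslov gerbe. The stack $\hat X\times\hat X\times H$ carries an irreducible perverse sheaf $F$ such that:
\begin{itemize}
\item[(i)] $F_{\hat L,\hat L}\cong e_L[2d]$ canonically over $\hat X\times H$;
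\item[(ii)] $F$ is equivariant for the action $h\mapsto\tau_L(l)h\tau_M(m)$ of $\bar L\times\bar M$, and it is $(Z,\cL_\psi)$-equivariant;
\item[(iii)] $F$ is equivariant for the diagonal action of $\hat G$;
\item[(iv)] $F_{\hat L,\hat M}\ast F_{\hat M,\hat N}\cong F_{\hat L,\hat N}$ canonically over $\hat X^3\times H$.
\end{itemize}
\end{Th}

Equivariance means an isomorphism between the inverse images under the action and the projection (twisted by $\cL_\psi$ in the case of $Z$), which is the identity on the unit section and satisfies the cocycle condition. We shall also see that $F$, together with the isomorphisms (i) and (iv), is independent of the auxiliary choices up to a unique isomorphism.

Section~4 introduces kernels and compares them. Section~5 shows that $X$ is simply connected. The gerbe and the sheaf are constructed in Section~6, and their properties are proved in Section~7.

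\Sec{4. Gauss sums and kernels}

\Sub{4.1} The only property of Gauss sums that we need is the following.

\begin{Lm}
\label{Lm_Gauss}
The complex $C=C(L,N,M)$ is a rank one local system, and $C^{\otimes4}\cong\Qlb$.
\end{Lm}
\begin{Prf}
Let $\zeta\in k$ be a primitive cube root of unity. Put $a=[\zeta]$ and $b=a^2$. Since $a^3=1$ and $a-1$ is a unit, $a^2+b^2=a^2+a=-1$.

By the K\"unneth formula, $C^{\otimes4}$ is the integral of $\psi(\sum q(x_i))[4n]$ over $\bar N^4$. Make the invertible substitution
$$
(x_1,x_2,x_3,x_4)=(u+ax+by,\;v-bx+ay,\;x,\;y).
$$
We have $q(ax+by)+q(ay-bx)=-q(x)-q(y)$, so
$$
\sum q(x_i)=q(u)+q(v)+2\phi(au-bv,x)+2\phi(bu+av,y).
$$
By 1.3(c), the integral over $(x,y)$ is $\Qlb[-4n]$ supported on the locus $au-bv=bu+av=0$, which is $u=v=0$. Hence $C^{\otimes4}\cong\Qlb$.

It follows that every stalk of $C$ is one-dimensional and lies in degree zero. The specialization maps of $C$ are bijective, because their fourth tensor powers are. So $C$ is a local system.
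\end{Prf}

\Sub{4.2} Let $S$ be a base. A complex $K$ on $S\times H$ is {\it left $L$-equivariant} if its inverse image under the left action of $H_L$ is isomorphic to $\chi_L\boxtimes K$. Right equivariance is defined in the same way. A convolution inherits left equivariance from its first factor and right equivariance from its second. If $K$ is left $L$-equivariant and right $M$-equivariant, then
\begin{equation}
\label{eq_unit}
e_L\star K\cong K\cong K\star e_M .
\end{equation}
Indeed, each integrand is constant along an affine space of dimension $n+2$.

Let $L,M$ be transverse. Then $(l,m,z)\mapsto\tau_L(l)\tau_M(m)z$ is an isomorphism from $\bar L\times_S\bar M\times Z$ to $S\times H$. In these coordinates put
$$
T_{L,M}=\psi(z)[2n+2].
$$
This complex is left $L$-equivariant and right $M$-equivariant. Any complex $K$ with these two properties satisfies
\begin{equation}
\label{eq_value}
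K\cong K(1)[-2n-2]\otimes T_{L,M},
\end{equation}
where $K(1)$ is the restriction of $K$ to $S\times\{1\}$.

\begin{Lm}
\label{Lm_conv}
Let $N$ be transverse to $L$ and to $M$, and put $K=T_{L,N}\star T_{N,M}$.\\
1) $K[\dim S]$ is an irreducible perverse sheaf.\\
2) If $L=M$, then $K\cong e_L$.\\
3) If $L$ and $M$ are transverse, then $K\cong C(L,N,M)\otimes T_{L,M}$.
\end{Lm}
\begin{Prf}
Write the first variable of the convolution as $\tau_L(l)h'$ with $h'\in H_N$. The integrand does not depend on $h'$, and $\tau_L(l)^{-1}=\tau_L(l)$. So
\begin{equation}
\label{eq_average}
K(h)\cong\int_{l\in\bar L}T_{N,M}(\tau_L(l)h)[n].
\end{equation}
Let $\cE=\tau_L^*T_{N,M}[-2n-2]$, a rank one local system on $\bar L$. By (\ref{eq_tau}) and the left $N$-equivariance of $T_{N,M}$, for $y\in\bar N$ we get
$$
K(\tau_N(y))\cong\int_{l\in\bar L}\cE(l)\otimes\psi(2\tilde\omega(l,y))[3n+2].
$$
Multiplication identifies $H_L\times_S\tau_N(\bar N)$ with $S\times H$, and $K$ is left $L$-equivariant. Therefore
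$$
K\cong\chi_L\boxtimes\Four(\cE)[2n+2].
$$
Now 1) follows from 1.3(b),(c). If $L=M$, then $\cE$ is constant, and 1.3(c) gives 2).

For 3), use the notation of 3.2. By (\ref{eq_tau}), $\tau(r(x))=\tau(x)\,\tau(r(x)-x)\cdot(0,q(\bar x))$ for $x\in N$. So the inverse image of $\cE$ under $\bar r:\bar N\to\bar L$ is $\psi(q)$. Then (\ref{eq_average}) gives $K(1)\cong C(L,N,M)[2n+2]$, and we conclude by (\ref{eq_value}).
\end{Prf}

\Sub{4.3} A {\it chain} from $L$ to $M$ is a convolution
$$
T_{L_0,L_1}\star T_{L_1,L_2}\star\dots\star T_{L_{m-1},L_m},\qquad m\ge1,
$$
where $L_0=L$, $L_m=M$, and consecutive lagrangians are transverse over $S$. By Lemma~\ref{Lm_conv} and (\ref{eq_unit}), the reversed chain is inverse to it: their two convolutions are $e_L$ and $e_M$.

\begin{Def}
A {\it kernel of type} $(L,M)$ over a base $S$ is an object of $\D(S\times H)$ which, Zariski locally on $S$, is isomorphic to a chain from $L$ to $M$ tensored with a rank one local system on the base.
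\end{Def}

Three stability properties are immediate. Kernels are preserved by any morphism of bases. Kernels of types $(L,M)$ and $(M,N)$ convolve to a kernel of type $(L,N)$. Finally, let $g:S\to G$ and let $K$ be a kernel of type $(gL,gM)$. Then its inverse image $g^*K$ under $h\mapsto gh$ is a kernel of type $(L,M)$, because $g^*$ commutes with $\star$ and $g^*T_{gL_0,gL_1}=T_{L_0,L_1}$.

Note also that $e_L$ is a kernel of type $(L,L)$ by Lemma~\ref{Lm_conv}, and that $g^*e_{gL}=e_L$.

\begin{Pp}
\label{Pp_kernels}
Let $L,M$ be lagrangians over a base $S$. All kernels below are of type $(L,M)$.\\
1) If $K$ is a kernel, then $K[\dim S]$ is an irreducible perverse sheaf. It is left $L$-equivariant and right $M$-equivariant.\\
2) Let $K_a$ be kernels over nonempty open substacks $S_a$ covering $S$, with $K_a\cong K_b$ over each $S_a\cap S_b$. Then there is a kernel over $S$ whose restriction to each $S_a$ is isomorphic to $K_a$.\\
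3) For any two kernels $K,K'$ there is a rank one local system $J$ on $S$, unique up to isomorphism, such that $K'\cong J\otimes K$.
\end{Pp}
\begin{Prf}
\Step{1} Consider a chain near a $k$-point of $S$. Choose $N\in X(k)$ transverse to all the $L_j$ at this point, hence on a neighbourhood of it. Convolve the chain on the left with $e_L\cong T_{L,N}\star T_{N,L_0}$, which does not change it. Then apply successively
$$
T_{N,L_j}\star T_{L_j,L_{j+1}}\cong C(N,L_j,L_{j+1})\otimes T_{N,L_{j+1}}.
$$
By Lemma~\ref{Lm_Gauss}, it follows that every kernel is locally of the form
\begin{equation}
\label{eq_normal}
J\otimes T_{L,N}\star T_{N,M},
\end{equation}
with $J$ a rank one local system. The same $N$ can be used for two given kernels.

\Step{2} By (\ref{eq_normal}) and Lemma~\ref{Lm_conv}, $K[\dim S]$ is perverse, and it is irreducible over every sufficiently small nonempty open substack of $S$. Any two of these meet, so a subobject that is nonzero over one of them is everything over all of them. Thus $K[\dim S]$ is irreducible, and it is nonzero over every nonempty open substack. By 1.3(a),
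\begin{equation}
\label{eq_generic}
\mbox{\it kernels isomorphic over a nonempty open substack of $S$ are isomorphic.}
\end{equation}

The two complexes in the definition of left equivariance are shifted irreducible perverse sheaves by 1.3(b). They are isomorphic and nonzero over an open substack where (\ref{eq_normal}) holds, so they are isomorphic. The same applies on the right. This proves 1).

\Step{3} For 2), take the intermediate extension of one $K_a[\dim S]$. Its restriction over $S_b$ is irreducible and agrees with $K_b[\dim S]$ over $S_a\cap S_b$. By 1.3(a) it is isomorphic to $K_b[\dim S]$.

\Step{4} Suppose that $J\otimes K\cong J'\otimes K$. Over a small open substack, convolve with the inverse of $K$ and restrict to $h=1$. This gives $J\cong J'$ there, and hence over $S$ by 1.3(d). So $J$ in 3) is unique.

By Step~1, $K'\cong J_a\otimes K$ over the members $S_a$ of an open cover. By uniqueness, $J_a\cong J_b$ over $S_a\cap S_b$. Since $S$ is smooth, the underived direct image $J$ of one $J_a$ to $S$ restricts to $J_b$ over each $S_b$. So $J$ is a local system, and $K'\cong J\otimes K$ by (\ref{eq_generic}).
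\end{Prf}

\begin{Rem}
\label{Rem_scalar}
Two isomorphisms between the same two kernels differ by a scalar, so they are equal once they agree over one $k$-point of the base. In particular, the equivariance isomorphisms in 1) can be normalized uniquely to be the identity on the unit section. They then satisfy the cocycle condition, since its two sides are isomorphisms of shifted irreducible perverse sheaves that agree on the unit section.
\end{Rem}

\Sec{5. The variety $X$ is simply connected}

\begin{Lm}
\label{Lm_descent}
Let $Y$ be a smooth connected simply connected variety, and $S$ a Deligne--Mumford stack of finite type over $k$. Inverse image under $p:S\times Y\to S$ is an equivalence on local systems, and hence also on $\Zf$-torsors.
\end{Lm}
\begin{Prf}
It is fully faithful because $Y$ is connected. Let $J$ be a local system on $S\times Y$, and let $m=\dim Y$. The adjunction map $J\to p^!p_!J=p^*p_!J[2m]$ induces a map $J\to p^*\on{R}^{2m}p_!J$, whose formation commutes with base change. Over a $k$-point of $S$ it is the projection to the coinvariants of $\pi_1(Y)=1$. So it is an isomorphism. Restricting to $S\times\{y\}$ shows that $\on{R}^{2m}p_!J$ is a local system.
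\end{Prf}

\begin{Pp}
\label{Pp_pi1}
The variety $X$ is simply connected.
\end{Pp}
\begin{Prf}
Fix transverse $L,M\in X(k)$. The points of $U=U(L)\cap U(M)$ are the lagrangians that are graphs of isomorphisms $b:L\to M$. Define $f:\PP^1\times U\to X$ by
$$
f(t,b)=\left\{\begin{array}{ll}
\mbox{the graph of }[t]\,b:L\to M, & t\ne\infty,\\[2pt]
\mbox{the graph of }[t^{-1}]\,b^{-1}:M\to L, & t\ne0.
\end{array}\right.
$$
These graphs are lagrangian, since the condition is linear in the map. The Teichm\"uller map $\A^1\to R$ is a multiplicative morphism of $k$-schemes, so the two formulas define morphisms that agree on the overlap.

Let $J$ be a local system on $X$. By Lemma~\ref{Lm_descent} for $Y=\PP^1$, the restrictions of $f^*J$ to $t=0$ and to $t=1$ are isomorphic. The first is constant, because $f(0,b)=L$. The second is $J|_U$. So $J$ is constant by 1.3(d).
\end{Prf}

\Sec{6. Construction of the gerbe and of the sheaf}

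\Sub{6.1} Choose $O\in X(k)$ transverse to all the $N_i$, and let $L$ be the tautological lagrangian over $X$. Over $U_i$ consider the chain
$$
A_i=T_{L,N_i}\star T_{N_i,O}.
$$
Let $i\ne j$. A local system on a point is trivial, so Lemma~\ref{Lm_conv} gives $T_{N_i,O}\cong T_{N_i,N_j}\star T_{N_j,O}$. Applying the lemma again, we find over $U_{ij}$
\begin{equation}
\label{eq_A}
A_i\cong T_{L,N_i}\star T_{N_i,N_j}\star T_{N_j,O}\cong C_{ij}\otimes A_j .
\end{equation}

\medskip\noindent{\it Proof of Proposition~\ref{Pp_gerbe}, part 1).}
Over $U'=U(O)\cap\bigcap_iU_i$ we have $A_i\cong C_i\otimes T_{L,O}$, where $C_i=C(L,N_i,O)$. Restricting (\ref{eq_A}) to $h=1$ gives $C_{ij}\cong C_i\otimes C_j^{-1}$ over $U'$.

By Lemma~\ref{Lm_Gauss}, $C_i$ comes from a $\Zf$-torsor $P_i$ on $U'$, and $P_i\otimes P_j^{-1}$ extends to a torsor $P_{ij}$ on $U_{ij}$ with local system $C_{ij}$. Take $P_{ii}$ trivial. By 1.3(d), the tautological isomorphisms $P_{ij}\otimes P_{jm}\cong P_{im}$ over $U'$ extend uniquely to the triple intersections, and the extensions remain associative. These data glue the trivial gerbes $U_i\times B(\Zf)$ to a Maslov gerbe. \hfill$\square$

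\Sub{6.2} From now on $\hat X$ is any Maslov gerbe. For a base $S$, the inertia group $(\Zf)^m$ of $\hat X^m$ acts on every kernel, and on every rank one local system, over $S\times\hat X^m$. By irreducibility it acts through a character, which we call the {\it weight}. Weights multiply under tensor product and convolution. A chain has trivial weight, and $W_i$ has weight $\psi$.

By (\ref{eq_W}) and (\ref{eq_A}), the kernels $W_i\otimes A_i$ over the $\hat U_i$ are isomorphic on overlaps. Hence so are their inverses $W_i^{-1}\otimes T_{O,N_i}\star T_{N_i,L}$. By Proposition~\ref{Pp_kernels} the two families glue to kernels $A$ and $B$ over $\hat X$. These have types $(L,O)$ and $(O,L)$, and weights $\psi$ and $\psi^{-1}$.

\begin{Def}
Over $\hat X\times\hat X$ put
$$
K_{\hat L,\hat M}=A_{\hat L}\star B_{\hat M},\qquad F=K[2d].
$$
\end{Def}

Thus $K$ is a kernel of type $(L,M)$ and of weight $(a,b)\mapsto\psi(a-b)$. By Proposition~\ref{Pp_kernels} and Remark~\ref{Rem_scalar}, $F$ is an irreducible perverse sheaf and has property (ii).

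\Sec{7. Properties of the intertwining operators}

\Sub{7.1} The remaining properties follow from the next statement.

\begin{Pp}[Rigidity]
\label{Pp_rigid}
Let $S$ be a base, and let $K_1,K_2$ be kernels over $S\times\hat X^m$ of the same type and the same weight. Then $K_2\cong J\otimes K_1$ for a rank one local system $J$ on $S$. In particular, $K_1\cong K_2$ if $S=\on{Spec}k$.
\end{Pp}
\begin{Prf}
Proposition~\ref{Pp_kernels} gives such a $J$ on $S\times\hat X^m$. Its weight is trivial, so it descends to $S\times X^m$. By Proposition~\ref{Pp_pi1} and Lemma~\ref{Lm_descent}, applied $m$ times, it descends to $S$.
\end{Prf}

Over $\hat X$, the kernels $K_{\hat L,\hat L}$ and $e_L$ have type $(L,L)$ and trivial weight. So there is an isomorphism
$$
u:K_{\hat L,\hat L}\cong e_L,
$$
which gives (i). Over $\hat X^3$, the kernels $K_{\hat L,\hat M}\star K_{\hat M,\hat N}$ and $K_{\hat L,\hat N}$ have type $(L,N)$ and weight $(a,b,c)\mapsto\psi(a-c)$. So there is an isomorphism
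$$
\mu:K_{\hat L,\hat M}\star K_{\hat M,\hat N}\cong K_{\hat L,\hat N},
$$
which gives (iv) after a shift by $2d$.

These data are canonical. By rigidity, the type and the weight determine $K$ up to isomorphism. Its automorphisms are scalars, so the pair $(K,u)$ is determined up to a {\it unique} isomorphism. We normalize $\mu$ by requiring that, over the diagonal $\hat X\to\hat X^3$, it correspond under $u$ to the isomorphism $e_L\star e_L\cong e_L$ given by integration over $H_L$. By Remark~\ref{Rem_scalar} exactly one $\mu$ satisfies this.

\Sub{7.2} {\it Proof of Proposition~\ref{Pp_gerbe}, part 2).}
Everything is of finite presentation, so it suffices to consider points $g\in G(S)$ with $S$ a scheme of finite type. If $g$ has a lift to $\hat G$, its lifts form the groupoid of $\Zf$-torsors on $S\times X$. By Proposition~\ref{Pp_pi1} and Lemma~\ref{Lm_descent}, this is the groupoid of $\Zf$-torsors on $S$. It remains to find lifts locally on $G$.

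Fix $\hat N\in\hat X(k)$. The open sets $G_i=\{g\mid gN\in U_i\}$ cover $G$. Over $G_i$, the trivialization of $\hat U_i$ provides a point $\hat N_g$ of $\hat X$ above $gN$. Let $\cY$ classify triples $(g,\hat L,\hat L')$ with $g\in G_i$ and $L'=gL$. It is the fibre product of the gerbes $G_i\times\hat X$ and $g^*\hat X$ over $G_i\times X$.

Over $\cY$ we have two kernels of type $(L,N)$, so Proposition~\ref{Pp_kernels} gives
$$
g^*K_{\hat L',\hat N_g}\cong J\otimes K_{\hat L,\hat N}.
$$
The inertia group of $\cY$ acts on $J$ by $(a,a')\mapsto\psi(a'-a)$. Hence $J^{\otimes4}$ descends to $G_i\times X$, and therefore to $G_i$. Along the section $g\mapsto(g,\hat N,\hat N_g)$ both kernels are $e_N$ by (i), so $J$ is trivial there. Thus $J^{\otimes4}$ is trivial.

It follows that $J$ comes from a $\Zf$-torsor $P\to\cY$, on which $(a,a')$ acts by $a'-a$. Then $P$ is a gerbe over $G_i\times X$ whose band is the diagonal subgroup of $(\Zf)^2$. Its projections to $G_i\times\hat X$ and to $g^*\hat X$ are morphisms of $\Zf$-gerbes, hence isomorphisms. This gives a lift over $G_i$. \hfill$\square$

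\Sub{7.3} It remains to prove (iii). Over the base $\hat G\times\hat X^2$ consider
$$
K'=g^*K_{g\hat L,\,g\hat M},
$$
the inverse image of $K$ under the action map. It is a kernel of type $(L,M)$. Its weight is that of $K$, because $\hat G$ acts by morphisms of $\Zf$-gerbes. By rigidity, $K'\cong J\otimes K$ with $J$ a local system on $\hat G$. Over the locus $\hat L=\hat M$, both $K'$ and $K$ are $e_L$ by (i). So $J$ is trivial.

Normalize the isomorphism $K'\cong K$ to be the identity on the unit section of $\hat G$. The cocycle condition is an equality of two isomorphisms between kernels over $\hat G\times\hat G\times\hat X^2$. It holds over the unit of $\hat G\times\hat G$, hence everywhere by Remark~\ref{Rem_scalar}. This completes the proof of Theorem~\ref{Th_main}. \hfill$\square$

\begin{Rem}
The compatibilities needed to define the Weil category \cite[7.1.8]{GL} also follow from Remark~\ref{Rem_scalar}. Testing at $g=1$ shows that $u$ and $\mu$ are $\hat G$-equivariant. Testing on the diagonal of $\hat X^3$ shows that $\mu$ restricts to the isomorphisms (\ref{eq_unit}) over $\hat L=\hat M$ and over $\hat M=\hat N$. Finally, the two ways of contracting a triple convolution by $\mu$ differ by a scalar $\lambda$. The pentagon for a fourfold convolution gives $\lambda^3=\lambda^2$, so $\mu$ is associative. This last fact is an instance of the idempotent theorem of Gurevich and Hadani \cite{GH3}.
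\end{Rem}

\end{document}
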